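\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\hM}{\widehat{M}}
\DeclareMathOperator*{\Res}{Res}

\numberwithin{equation}{section}

\begin{document}
\title{Ramified irregular vertex operators of the Virasoro algebra}
\author{Claude}
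\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the three conjectures on which Nagoya based the definition of vertex operators for Virasoro modules of half-integer rank \cite{N18}. For every such rank and every central charge, operators of ramified type exist, the null vector of level $pq$ selects a space of dimension $pq$, and the selected operators come from a unique family that is polynomial in the parameters. We apply rearrangement and interpolation to the powers of $L_{-2}$. This produces a single operator in terms of which every Virasoro singular vector $\chi_{p,q}$ splits into linear factors. As an application, we obtain the ramified conformal blocks associated with the third and second Painlev\'e equations as degeneration limits of blocks of integer rank.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Vertex operators at irregular singular points}

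Conformal blocks are matrix elements of products of vertex operators \cite{BPZ} between representations of the Virasoro algebra
\[
[L_m,L_n]=(m-n)L_{m+n}+\frac{c}{12}(m^3-m)\delta_{m+n,0}.
\]
Irregular singular points were brought into the theory by Gaiotto in 2009 \cite{G} and by Gaiotto and Teschner in 2012 \cite{GT}. For $r\geq1$, let $M^{[r]}_\Lambda$ be the module induced from a vector with
\[
L_n\ket{\Lambda}=\Lambda_n\ket{\Lambda}\quad(n\geq r),\qquad \Lambda_n=0\quad(n>2r).
\]
It has a basis $L_{-\lambda}\ket{\Lambda}=L_{r-\lambda_1}\cdots L_{r-\lambda_\ell}\ket{\Lambda}$ indexed by partitions $\lambda$. Throughout the paper we write
\[
s=2r-1,\qquad Q(z)=\sum_{n=r}^{2r}\Lambda_nz^{-n-2}.
\]
The rank is $r$ if $\Lambda_{2r}\neq0$. It is $r-1/2$ if $\Lambda_{2r}=0$ and $\Lambda_s\neq0$, and this is called the ramified case.

In 2015, Nagoya showed that vertex operators exist in integer rank and are determined by their weight and one further parameter \cite{N15}. In 2018, he turned to the ramified case \cite{N18}. An \emph{operator of ramified type} is a map $\Phi(z)\colon M^{[r]}_\Lambda\to M^{[r]}_{\Lambda'}$, with formal series as values, such that
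\begin{align}
[L_n,\Phi]&=D_n\Phi\quad(n\in\Z),& D_n&=z^n\bigl(z\partial_z+(n+1)\Delta\bigr),\label{comm}\\
\Phi\ket{\Lambda}&=z^\alpha e^{B(z)}\sum_{m\geq0}v_mz^{m/2},& B(z)&=\sum_{i=1}^{s}\beta_iz^{-i/2},\qquad v_0=\ket{\Lambda'}.\label{shape}
\end{align}
Write $v_m=\sum_\lambda c^{(m)}_\lambda L_{-\lambda}\ket{\Lambda'}$. In contrast to integer rank, these conditions do not fix $\alpha$, the $\beta_i$ or the $c^{(m)}_\emptyset$. Nagoya proposed to fix them by null vectors. For $t\in\C^*$, $p,q\geq1$ and
\begin{equation}\label{kac}
c=13-6(t+t^{-1}),\qquad \Delta=\Delta_{p,q}=\frac{(pt-q)^2-(t-1)^2}{4t},
\end{equation}
the Verma module $M_\Delta$ contains a singular vector $\chi_{p,q}$ of level $pq$. The operator $\Phi$ is called \emph{singular} if its descendant $\Phi(\chi_{p,q})$ vanishes; see Section \ref{sec desc}. Conjectures 3.2, 3.4 and 3.5 of \cite{N18} assert the following.
\begin{itemize}
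\item[(A)] Operators of ramified type exist, and their coefficients are polynomial in the free data.
\item[(B)] Counted with multiplicity, there are $pq$ singular operators.
\item[(C)] There is a unique family, polynomial in $c$, $\Delta$, $\beta_s$, $\Lambda$ and $\Lambda_s^{-1}$, that specializes to the singular operators for all $p,q$.
\end{itemize}
The family in (C) is, by definition, the \emph{ramified irregular vertex operator}. Its first terms were computed in \cite{N18} for $r=1,2$ and used to formulate expansions of the third and second Painlev\'e $\tau$ functions at infinity, to be compared with \cite{BLMST}. The definition of the blocks in those expansions thus depends on (A)--(C).

Since then, irregular \emph{vectors} of half-integer rank have been studied in \cite{PP} and constructed in \cite{IILZ} for rank $5/2$ and in \cite{N26} for all ranks. That problem does not involve an operator acting on the ramified module. In 2026, Nagoya and Nakagawa obtained the vertex operators of integer rank by degeneration \cite{NN}; they do not treat (A)--(C). To our knowledge these conjectures have remained open. The usual free field argument is not available, because $\Lambda_{2r}=0$ forces $\Lambda_{2r-1}=0$ in the Fock realization.

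\subsection{Main results}

We prove (A), (B) and (C) for all $r$. In this subsection $\Lambda$ has rank $r-1/2$.

\begin{theorem}\label{thm A}
For arbitrary $c$, $\Delta$, $\alpha$, $\beta_1,\dots,\beta_s$ and $c^{(m)}_\emptyset$ $(m\geq1)$, there is exactly one operator of ramified type with these data. It has $\Lambda'=\Lambda$, and $c^{(m)}_\lambda=0$ unless $2|\lambda|-\ell(\lambda)\leq m$. For $\lambda\neq\emptyset$, the coefficient $c^{(m)}_\lambda$ is a polynomial in $c,\Delta,\alpha,\beta_1,\dots,\beta_s,\Lambda_r,\dots,\Lambda_s,\Lambda_s^{-1}$ and the $c^{(k)}_\emptyset$ with $k<m$.
\end{theorem}

For $0\leq i<p$ and $0\leq j<q$, put
\begin{equation}\label{roots}
\mu_{ij}=(p-1-2i)t^{1/2}+(q-1-2j)t^{-1/2},\qquad \beta_{ij}=-\frac{2}{s}\sqrt{\Lambda_s}\,\mu_{ij}.
\end{equation}
To count with multiplicity, we proceed as for linear differential equations. We allow polynomials in $\log z$ as coefficients in \eqref{shape}, drop the normalization of $v_0$, and take finite sums.

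\begin{theorem}\label{thm B}
Under \eqref{kac}, the singular operators form a vector space of dimension $pq$. The values of $\beta_s$ that occur are the $\beta_{ij}$, and the subspace belonging to one value has dimension equal to the number of pairs $(i,j)$ giving that value. If the $\mu_{ij}$ are distinct, in particular if $t\notin\mathbb{Q}$ or $q=1$, there are exactly $pq$ singular operators of ramified type, one for each $(i,j)$.
\end{theorem}

\begin{theorem}\label{thm C}
There is a unique family $\Phi^{\Delta,\beta}(z)$ of operators of ramified type, with $\beta_s=\beta$, such that
\begin{itemize}
\item[(i)] $\alpha$ and all $\beta_i$, $c^{(m)}_\lambda$ are polynomials in $c,\Delta,\beta,\Lambda_r,\dots,\Lambda_s,\Lambda_s^{-1}$;
\item[(ii)] $\Phi^{\Delta_{p,q},\beta_{ij}}$ is singular for all $t,p,q,i,j$.
\end{itemize}
With $\mu=-s\beta/(2\sqrt{\Lambda_s})$, its exponents are
\begin{equation}\label{exponents}
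\alpha=\frac{s^3\beta^2}{32\Lambda_s}-\frac{s+2}{2}\Delta,\qquad
B(z)=\text{the polar part of }\ \mu\int Q(z)^{1/2}\,dz .
\end{equation}
\end{theorem}

The method resembles that of \cite{NN}. There a series is rearranged by taking out a power that carries its singular part. The remaining coefficients are polynomial in a parameter, so a statement about them need only be checked at infinitely many values at which the operator is explicit. (Such interpolation appears already in \cite[Section 2]{N18}.) In those papers the discrete parameter counts screening operators. We let it count the factors $L_{-2}$ in a descendant. Once $Q(z)^k$ is taken out of the descendant by $L_{-2}^k$, every coefficient is polynomial in $k$, and we may put $k=-1/2$.

The Verma module enlarged in this way has a new singular vector of level zero,
\[
L_{-2}^{-1/2}L_{-1}\ket{\Delta}+\cdots .
\]
It defines an operator $\sA$ on the solutions of \eqref{comm}. We show that $\Phi^{\Delta,\beta}$ is the eigenvector of $\sA$ with eigenvalue $\mu$, and that the null vector equation is equivalent to $\prod_{i,j}(\sA-\mu_{ij})\Phi=0$. In particular, the ramified operator is characterized by an equation valid for every $\Delta$.

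Complex powers of generators were used to write singular vectors by Malikov, Feigin and Fuchs \cite{MFF} and, with powers of $L_{-1}$, by Kent \cite{K1}. Apart from the singular vectors $\chi_{p,q}$ and the Feigin--Fuchs formula \eqref{FF} for them, the proofs of Theorems \ref{thm A}--\ref{thm C} are self-contained.

\subsection{Degeneration of conformal blocks}

For $r=1,2$, the matrix elements of the vertex operators of rank $r$ are the blocks that occur in the fifth and fourth Painlev\'e $\tau$ functions \cite{N15,NN}. Their coefficients have poles at $\Lambda_{2r}=0$, so there is no termwise limit to rank $r-1/2$. A second use of interpolation, following \cite{NN}, shows that the limit exists after a rearrangement.

\begin{theorem}\label{thm D}
Let $r\in\{1,2\}$, and let $\cF$ be the block of rank $r$ normalized as in Section \ref{sec deg}. Collect the terms of $\partial_z\log\cF$ by their degree of homogeneity in $\Lambda$. Each component sums to an algebraic function that is regular at $\Lambda_{2r}=0$ wherever $zQ(z)\neq0$. The values at $\Lambda_{2r}=0$ add up to the logarithmic derivative of the ramified block.
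\end{theorem}

For these two blocks, this answers a question raised in \cite{NN}. All series in this paper are formal. We do not prove a degeneration at the level of operators, and we do not address the $\tau$ function conjectures of \cite{N18}.

Section 2 contains the proof of Theorem \ref{thm A} and the properties of descendants that we need. In Section 3 we introduce half-integer powers of $L_{-2}$ and factorize the singular vectors. Theorems \ref{thm B} and \ref{thm C} are proved in Section 4, and Theorem \ref{thm D} in Section 5. The appendix contains an elementary integration lemma.

\section{Vertex operators}

In Sections 2--4 the module $M=M^{[r]}_\Lambda$ has rank $r-1/2$, unless we say otherwise. We fix $\sqrt{\Lambda_s}$, and with it $Q^{1/2}=\sqrt{\Lambda_s}\,z^{-s/2-1}(1+O(z))$. Our constructions divide only by nonzero rational numbers and by $\sqrt{\Lambda_s}$. They therefore remain valid when the parameters are indeterminates and $\C$ is replaced by the ring they generate. This is how polynomial dependence on the parameters is obtained.

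\subsection{Irregular Verma modules}

Put $\Lambda_n=0$ for $n<r$, and $\tL_n=L_n-\Lambda_n$ for all $n$. Then
\[
[\tL_m,\tL_n]=(m-n)\tL_{m+n}+(m-n)\Lambda_{m+n}+\frac{c}{12}(m^3-m)\delta_{m+n,0}.
\]
Give $\tL_n$ the degree $s/2-n$ and scalars the degree $0$. No nonzero term on the right has degree greater than $s-m-n$. The only one that attains this degree is $(m-n)\Lambda_s$, for $m+n=s$.

For $k\in\frac12\Z$, let $F_k\subset M$ be spanned by the basis vectors $L_{-\lambda}\ket{\Lambda}$ of degree $|\lambda|-\ell(\lambda)/2\leq k$. Thus $F_0=\C\ket{\Lambda}$ and $F_k=0$ for $k<0$. By the Poincar\'e--Birkhoff--Witt (PBW) theorem,
\[
\tL_nF_k\subset F_{k+s/2-n},
\]
and $\operatorname{gr}M$ is the polynomial ring in the symbols $y_m$ of $L_{r-m}$ $(m\geq1)$. On this ring $\tL_{r-1+m}$ acts as $(2m-1)\Lambda_s\,\partial/\partial y_m$.

\begin{lemma}\label{lem whit}
(i) A vector killed by all $\tL_n$ $(n\geq r)$ is a multiple of $\ket{\Lambda}$.

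(ii) Suppose that $w_n\in F_{k+s/2-n}$ $(n\geq r)$ satisfy $\tL_aw_b-\tL_bw_a=(a-b)w_{a+b}$. Then there is $w\in F_k$ with $\tL_nw=w_n$ for all $n\geq r$.
\end{lemma}

\begin{proof}
In (i), the symbol of the vector is killed by all $\partial/\partial y_m$, so it has degree $0$. In (ii), the term $w_{a+b}$ has lower degree than the bound $k+s-a-b$ for the left side. Hence the symbols of the $w_n$ satisfy the hypothesis of Lemma \ref{lem poincare} with commuting derivations. So there is $w'\in F_k$ such that the vectors $w_n-\tL_nw'$ satisfy the assumption of (ii) with $k-1/2$ in place of $k$. Repeat this step. For $k\leq0$ all $w_n$ vanish.
\end{proof}

\subsection{Operators of ramified type}

Fix $E=z^\alpha e^{B(z)}$ and put $\cV=E\,M((z^{1/2}))[\log z]$. The logarithms are needed only for multiple roots in Theorem \ref{thm B}. Let $\cV_k\subset\cV$ consist of the series
\[
E\sum_{j\in\frac12\Z}u_jz^j,\qquad u_j\in F_{k+j}[\log z].
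\]
Thus $z$ has degree $-1$, and the elements of $\cV_k$ are $O(Ez^{-k})$. The derivative $\partial_z$ maps $\cV_k$ to $\cV_{k+s/2+1}$. Hence
\begin{equation}\label{Kn}
K_n:=\tL_n-D_n\quad\text{maps $\cV_k$ to $\cV_{k+s/2-n}$}\qquad(n\in\Z).
\end{equation}

\begin{definition}
The space $\cE_d$ consists of the linear maps $\Phi\colon M\to\cV$ with $\Phi F_k\subset\cV_{k+d}$ for all $k$, and $\cE=\bigcup_d\cE_d$. An operator on $\cE$ has degree at most $d'$ if it maps each $\cE_d$ to $\cE_{d+d'}$. The \emph{constant term} of $\Phi$ is the coefficient of $\ket{\Lambda}$ in the expansion of $\Phi\ket{\Lambda}$ in the basis $L_{-\lambda}\ket{\Lambda}$.
\end{definition}

A series of maps $\Phi_i\in\cE_{d_i}$ with $d_i\to-\infty$ converges $z$-adically. In all such series below, the degree in $\log z$ stays bounded.

\begin{proposition}\label{prop exist}
For every $f\in Ez^{-d}\,\C[[z^{1/2}]][\log z]$, there is exactly one linear map $\Phi_f\colon M\to\cV$ that satisfies \eqref{comm} and has constant term $f$. It belongs to $\cE_d$.
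\end{proposition}

\begin{proof}
The operators $L_n-D_n$ make $\cV$ a Virasoro module, and \eqref{comm} says that $\Phi$ is a homomorphism into it. Since $M$ is induced, $\Phi$ corresponds to a vector $\Psi=\Phi\ket{\Lambda}$ with
\begin{equation}\label{whit}
K_n\Psi=0\qquad(n\geq r).
\end{equation}
For $n\geq r$, the operator $D_n$ raises the power of $z$ by at least $1/2$. So the lowest coefficient of a solution is killed by all these $\tL_n$. By Lemma \ref{lem whit}(i), a solution with constant term zero vanishes.

For existence, shift $\alpha$ so that $d=0$. Suppose that $\Psi_{<m}=E\sum_{k<m}v_kz^{k/2}\in\cV_0$ has been found with
\[
K_n\Psi_{<m}=-Ez^{m/2}\bigl(w_n+O(z^{1/2})\bigr)\qquad(n\geq r).
\]
By \eqref{Kn}, $w_n\in F_{m/2+s/2-n}[\log z]$. Apply $[K_a,K_b]=(a-b)K_{a+b}$ to $\Psi_{<m}$ and take the coefficient of $Ez^{m/2}$. This gives $\tL_aw_b-\tL_bw_a=(a-b)w_{a+b}$. Lemma \ref{lem whit}(ii) provides $v_m\in F_{m/2}[\log z]$ with $\tL_nv_m=w_n$. We add a multiple of $\ket{\Lambda}$ to obtain the prescribed constant term. The induction produces $\Psi\in\cV_0$. Finally $\Phi\tL_n=K_n\Phi$, so $\Phi\in\cE_0$ by \eqref{Kn}.
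\end{proof}

\begin{proof}[Proof of Theorem \ref{thm A}]
The lowest coefficient of $(L_n-\Lambda_n-D_n)\Phi\ket{\Lambda}=0$ gives $\Lambda'=\Lambda$. Apply Proposition \ref{prop exist} with $f=E(1+\sum_{m\geq1}c^{(m)}_\emptyset z^{m/2})$. The bound on $\lambda$ is the statement $v_m\in F_{m/2}$. The vectors $w_n$ used at step $m$ involve only $v_0,\dots,v_{m-1}$, which gives the last assertion.
\end{proof}

\begin{example}
The first step gives $v_1=-\frac{s\beta_s}{2\Lambda_s}L_{r-1}\ket{\Lambda}+c^{(1)}_\emptyset\ket{\Lambda}$.
\end{example}

\subsection{Descendants}\label{sec desc}

We recall the standard description of descendants by vector fields; see for instance \cite{FBZ}. Up to and including Lemma \ref{lem desc}, $\Phi$ may be a map between irregular Verma modules of any rank.

Let $\mathfrak g=\C[z^{\pm1},x^{\pm1},(x-z)^{-1}]$, with the bracket $\xi'\eta-\xi\eta'$, where the prime is $\partial_x$. Expand $\xi\in\mathfrak g$ for $|x|>|z|$ and for $|x|<|z|$, and replace $x^{n+1}$ by $L_n$. Call the results $\xi^\infty$ and $\xi^0$. Expanding at $x=z$ and replacing $(x-z)^{n+1}$ by $L_n$ gives $\xi^z$. Define
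\[
\xi\cdot\Phi=\xi^\infty\Phi-\Phi\,\xi^0 .
\]
The first term converges $z$-adically, and the second is a finite sum on each vector. The left and right multiplications commute, and each is a projective action of $\mathfrak g$. By the residue theorem, their combined cocycle is $\frac{c}{12}\Res_{x=z}\xi'''\eta$, which is also the cocycle of $\xi\mapsto\xi^z$.

Let $\cL_{-n}$ $(n\geq1)$ be the action of $(x-z)^{1-n}$. Then $\cL_{-1}\Phi=[L_{-1},\Phi]$, and for $n\geq2$
\begin{equation}\label{normal}
\cL_{-n}\Phi=\frac{1}{(n-2)!}\Bigl(\partial_z^{n-2}T_-(z)\,\Phi+\Phi\,\partial_z^{n-2}T_+(z)\Bigr),
\end{equation}
where $T_-=\sum_{m\leq-2}L_mz^{-m-2}$ and $T_+=\sum_{m\geq-1}L_mz^{-m-2}$. These operators commute with multiplication by scalar series.

\begin{lemma}\label{lem desc}
Let $\Phi$ satisfy \eqref{comm}. There is a unique $\C[z^{\pm1}]$-linear map $v\mapsto\Phi(v)$ on $M_\Delta[z^{\pm1}]$ with $\Phi(\ket{\Delta})=\Phi$ and
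\begin{equation}\label{intertwine}
\xi\cdot\Phi(v)=\Phi(\xi^zv),\qquad \partial_z\Phi(v)=\Phi(L_{-1}v)\qquad(\xi\in\mathfrak g,\ v\in M_\Delta).
\end{equation}
\end{lemma}

\begin{proof}
As a $\C[z^{\pm1}]$-module, $\mathfrak g$ is the direct sum of the subalgebra $\mathfrak g_+=(x-z)\C[z^{\pm1},x^{\pm1}]$ and the span of the $(x-z)^{1-n}$, $n\geq1$. By PBW, $M_\Delta[z^{\pm1}]$ is therefore induced from the character $\xi\mapsto\Delta\xi'(z)$ of $\mathfrak g_+$. By \eqref{comm}, $\mathfrak g_+$ acts on $\Phi$ through this character. This gives the map and the first identity. The second identity holds for $v=\ket{\Delta}$ by \eqref{comm}. It follows for all $v$, since $[\partial_z,\cL_{-n}]=(n-1)\cL_{-n-1}=[\cL_{-1},\cL_{-n}]$.
\end{proof}

By \eqref{normal} and \eqref{intertwine}, the $\Phi(v)$ are the descendants defined in \cite{N18}. Taking $\xi=x^{n+1}$ in \eqref{intertwine} shows that if $w$ is a singular vector of level $N$, then $\Phi(w)$ satisfies \eqref{comm} with weight $\Delta+N$.

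We return to rank $r-1/2$. If $\xi$ is homogeneous of degree $h+1$ in $(x,z)$, each term of $\xi^\infty$, $\xi^0$ and $\xi^z$ is a multiple of $z^{h-n}L_n$. Here $z^{h-n}\tL_n$ has degree $s/2-h$, and $z^{h-n}\Lambda_n$ has degree at most $s-h$. So $\xi$ acts on $\cE$ with bounded degree. Put $Q_n=Q^{(n-2)}/(n-2)!$ for $n\geq2$. Then
\begin{equation}\label{degrees}
\deg\cL_{-1}\leq1+\frac s2,\qquad \deg(\cL_{-n}-Q_n)\leq n+\frac s2,\qquad \deg Q_n= n+s.
\end{equation}

\section{Half-integer powers of $L_{-2}$}

\subsection{Singular vectors}

For a partition $\nu$, put $X_\nu=L_{-\nu_1-2}\cdots L_{-\nu_\ell-2}$. The vectors $L_{-2}^kX_\nu L_{-1}^j\ket{\Delta}$ form a basis of $M_\Delta$. We call $|\nu|$ the \emph{excess} of such a vector, and identify the vector with the monomial $x_2^k\,x_{\nu_1+2}\cdots x_{\nu_\ell+2}\,x_1^j$.

Give $L_n$ the order $0$, $1$ or $2$ according as $n\geq0$, $n=-1$ or $n\leq-2$, and give scalars the order $0$. This defines a filtration of the Lie algebra. The order of a basis vector is its level minus its excess. Passing to the associated graded module, we find for a basis vector $v$ of excess $e$ and $n\geq1$ that
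\begin{equation}\label{symbols}
\begin{aligned}
L_{-n}v&=x_nv+\bigl(\text{terms of excess}>e+\max(n-2,0)\bigr),\\
L_nv&=\delta_nv+\bigl(\text{terms of excess}>e-n\bigr),\qquad
\delta_n=\sum_{m\geq2}(2n+m)\,x_m\frac{\partial}{\partial x_{m+n}}.
\end{aligned}
\end{equation}
The derivations $\delta_n$ satisfy $[\delta_m,\delta_n]=(m-n)\delta_{m+n}$.

\begin{definition}
For $N\in\Z$, let $\hM_\Delta[N]$ be the space of formal sums
\[
\sum_\nu\sum_{j\geq0}C_{\nu j}\,L_{-2}^\kappa X_\nu L_{-1}^j\ket{\Delta},\qquad
\kappa=\tfrac12\bigl(N-|\nu|-2\ell(\nu)-j\bigr)\in\tfrac12\Z,
\]
in which the sum over $j$ is finite for each $\nu$. Put $\hM_\Delta=\bigoplus_N\hM_\Delta[N]$. On this space, $L_{-2}^\kappa$ denotes the operator that adds $\kappa$ to the exponent.
\end{definition}

Let $L_n^{(0)}=L_n$ and $L_n^{(i+1)}=[L_n^{(i)},L_{-2}]$. For $u=X_\nu L_{-1}^j\ket{\Delta}$, define
\begin{equation}\label{action}
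L_nL_{-2}^\kappa u=\sum_{i\geq0}\binom{\kappa}{i}L_{-2}^{\kappa-i}L_n^{(i)}u .
\end{equation}

\begin{lemma}\label{lem module}
Formula \eqref{action} makes $\hM_\Delta$ a Virasoro module that contains $M_\Delta$, with $L_0=\Delta+N$ on $\hM_\Delta[N]$. The relations \eqref{symbols} hold in $\hM_\Delta$, and \eqref{action} holds for every $u\in\hM_\Delta$.
\end{lemma}

\begin{proof}
For $2i>n$, the element $L_n^{(i)}$ is a multiple of $L_{n-2i}$, so it raises the excess by at least $2i-n-2$. Hence only finitely many $i$ contribute to a given $X_{\nu'}$ in \eqref{action}. The coefficient of $X_{\nu'}L_{-1}^{j'}$ is thus a polynomial in $\kappa$, and for each $\nu'$ only finitely many of these polynomials are nonzero.

For $\kappa\in\Z_{\geq0}$, formula \eqref{action} is the action in $M_\Delta$. So \eqref{symbols} and the formula for $L_0$ hold for these $\kappa$, and by polynomiality for all $\kappa$. In particular $L_n$ lowers the excess by a bounded amount, and it extends to infinite sums.

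Each coefficient of $L_mL_nL_{-2}^\kappa u$ is now a finite sum of products of polynomials in $\kappa$. The Virasoro relations are therefore polynomial identities that hold on $\Z_{\geq0}$. Likewise, \eqref{action} with $L_{-2}^{\kappa'}u$ in place of $u$ is a polynomial identity in $(\kappa,\kappa')$ that holds on $\Z_{\geq0}^2$. It extends to infinite sums by the bounds on the excess.
\end{proof}

The part of excess zero of $w\in\hM_\Delta[N]$ has the form $x_2^{N/2}P(x_1x_2^{-1/2})$ for a polynomial $P$. We call $P$ the \emph{leading polynomial} of $w$.

\begin{lemma}\label{lem sing}
For every $c$, $\Delta$, $N$ and $P\in\C[\mu]$, there is exactly one vector in $\hM_\Delta[N]$ that is killed by all $L_n$ $(n\geq1)$ and has leading polynomial $P$. Its coefficients are polynomial in $c$ and $\Delta$.
\end{lemma}

\begin{proof}
We use Lemma \ref{lem poincare} with $S=\C[x_1,x_2^{\pm1/2}]$ and $y_n=x_{n+2}$. Note that $\delta_ny_n=(2n+2)x_2$ is invertible in $S$. The part of lowest excess of a nonzero singular vector is killed by all $\delta_n$. It therefore lies in $S$, that is, it has excess zero. This proves uniqueness.

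Let $e\geq1$. Suppose that $w$ has leading polynomial $P$ and that $L_nw$ has excess at least $e-n$ for all $n\geq1$. For $e=1$ the second condition is empty. Let $w_n$ be the part of $L_nw$ of excess $e-n$; it vanishes for $n>e$. The Virasoro relations give $\delta_mw_n-\delta_nw_m=(m-n)w_{m+n}$. Hence there is $w'$ with $\delta_nw'=w_n$ for all $n$. Taking a homogeneous component, we may assume that $w'$ has level $N$ and excess $e$. Then $w-w'$ satisfies the assumption with $e+1$ in place of $e$. The limit $e\to\infty$ is the required vector.
\end{proof}

Let $\mathsf a\in\hM_\Delta[0]$ be the singular vector with $P(\mu)=\mu$, and let $\mathsf s_N\in\hM_\Delta[N]$ be the one with $P=1$. Since \eqref{action} changes $\kappa$ by integers, uniqueness shows that all exponents of $L_{-2}$ in $\mathsf a$ lie in $\frac12+\Z$.

\begin{example}
The part of excess zero of $L_1L_{-2}^{-1/2}L_{-1}\ket{\Delta}$ is $2\Delta x_2^{-1/2}-\frac32x_2^{-3/2}x_1^2$. As $\delta_1x_3=4x_2$, we obtain
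\begin{equation}\label{a first}
\mathsf a=\Bigl(L_{-2}^{-1/2}L_{-1}-\frac{\Delta}{2}L_{-2}^{-3/2}L_{-3}+\frac38L_{-2}^{-5/2}L_{-3}L_{-1}^2\Bigr)\ket{\Delta}+(\text{excess}\geq2).
\end{equation}
These terms agree with the expansion of $2\Res_{x=0}(\Delta x^{-2}+x_1x^{-1}+x_2+x_3x+\cdots)^{1/2}$ for large $x_2$. One may thus think of $\mathsf a$ as a quantized period. For the role of periods in classical irregular blocks, see \cite{INS}.
\end{example}

A singular vector $w\in\hM_\Delta[N]$ defines a map
\[
\phi_w\colon\hM_{\Delta+N}\to\hM_\Delta,\qquad L_{-2}^\kappa X_\nu L_{-1}^j\ket{\Delta+N}\mapsto L_{-2}^\kappa X_\nu L_{-1}^jw .
\]
By \eqref{symbols}, it does not lower the excess, so it is defined on infinite sums, and it multiplies leading polynomials by that of $w$. On $M_{\Delta+N}$ it is a homomorphism, and it commutes with $L_{-2}^\kappa$. By \eqref{action} it is a homomorphism on all of $\hM_{\Delta+N}$. We put $\mathbf A=\phi_{\mathsf a}$, an endomorphism of $\hM_\Delta$.

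We use the following theorem of Feigin and Fuchs \cite{FF}; see also \cite{K2,AF}. Under \eqref{kac}, for every $t\in\C^*$ the module $M_\Delta$ has a singular vector $\chi_{p,q}=(L_{-1}^{pq}+\cdots)\ket{\Delta}$ of level $pq$. If $L_{-1},L_{-2}$ are replaced by commuting variables $x_1,x_2$ and all $L_{-n}$ $(n\geq3)$ by $0$, it becomes
\begin{equation}\label{FF}
x_2^{pq/2}P_{p,q}(x_1x_2^{-1/2}),\qquad P_{p,q}(\mu)=\prod_{i=0}^{p-1}\prod_{j=0}^{q-1}(\mu-\mu_{ij}).
\end{equation}
For instance, $\chi_{2,1}=(L_{-1}^2-tL_{-2})\ket{\Delta}$. This factorization lifts to the singular vector itself.

\begin{theorem}\label{thm factor}
Under \eqref{kac}, we have $\chi_{p,q}=\prod_{i,j}(\mathbf A-\mu_{ij})\,\mathsf s_{pq}$ in $\hM_\Delta$.
\end{theorem}

\begin{proof}
Both sides are singular vectors of level $pq$ with leading polynomial $P_{p,q}$. Apply Lemma \ref{lem sing}.
\end{proof}

\subsection{Rearranged expansion of descendants}

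By \eqref{degrees}, the operator $\cR=Q^{-1}(\cL_{-2}-Q)$ has degree at most $-s/2<0$ on $\cE$. So the series
\begin{equation}\label{rearranged}
\cL_{-2}^\kappa:=Q(z)^\kappa\sum_{i\geq0}\binom{\kappa}{i}\cR^i\qquad\bigl(\kappa\in\tfrac12\Z\bigr)
\end{equation}
converges. It is the usual power for $\kappa\in\Z_{\geq0}$, and $\cL_{-2}^\kappa\cL_{-2}^{\kappa'}=\cL_{-2}^{\kappa+\kappa'}$.

Let $\Phi\in\cE_d$ satisfy \eqref{comm}. For $u=X_\nu L_{-1}^j\ket{\Delta}$, put $\Phi(L_{-2}^\kappa u)=\cL_{-2}^\kappa\Phi(u)$. By \eqref{degrees}, a basis vector $v$ of level $N$ and excess $e$ satisfies
\begin{equation}\label{bound}
\Phi(v)\in\cE_{d+N+(N-e)s/2}.
\end{equation}
Hence $\Phi(v)$ is defined for all $v\in\hM_\Delta$, and $\Phi(L_{-2}^\kappa v)=\cL_{-2}^\kappa\Phi(v)$.

\begin{proposition}\label{prop extend}
The identities \eqref{intertwine} hold for all $v\in\hM_\Delta$. If $w\in\hM_\Delta[N]$ is singular, then $\Phi(w)$ satisfies \eqref{comm} with weight $\Delta+N$, and its descendants are
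\begin{equation}\label{compose}
\Phi(w)(v)=\Phi(\phi_wv)\qquad(v\in\hM_{\Delta+N}).
\end{equation}
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1. Convergence.}
We may assume that $\xi$ is homogeneous, so that $\xi^z=\sum_{n\geq n_0}C_nz^{h-n}L_n$. Let $v$ be a basis vector of level $N$ and excess $e$. By \eqref{symbols}, a term of $L_nv$ has excess $e'\geq\max(0,e-n-2)$. By \eqref{bound}, its contribution to $z^{h-n}\Phi(L_nv)$ has degree at most
\begin{equation}\label{bound2}
d+N-h+\frac s2(N-n-e').
\end{equation}
This tends to $-\infty$ when any of $n$, $e'$, $e$ tends to infinity. So $\Phi(\xi^zv)$ converges, and both sides of \eqref{intertwine} are compatible with infinite sums in $v$. It suffices to treat $v=L_{-2}^\kappa u$.

\medskip
\noindent\textbf{Step 2. Interpolation.}
Fix $u$ and multiply the identities by $Q^{-\kappa}$. The left sides become
\[
\sum_i\binom{\kappa}{i}\,\xi\cdot\cR^i\Phi(u),\qquad
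\sum_i\binom{\kappa}{i}\Bigl(\partial_z+\kappa\frac{Q'}{Q}\Bigr)\cR^i\Phi(u).
\]
By \eqref{action} and \eqref{rearranged}, the right sides become sums of terms $\cR^i\Phi(u')$, each multiplied by a polynomial in $\kappa$ and by powers of $z$ and $Q$ that do not depend on $\kappa$. The factor $Q^{-\kappa}$ cancels the dependence of \eqref{bound2} on $\kappa$. Thus on each side only finitely many terms, the same for all $\kappa$, contribute to a given power of $z$ in a given matrix element. Every coefficient is therefore a polynomial in $\kappa$. The identities hold for $\kappa\in\Z_{\geq0}$ by Lemma \ref{lem desc}, and so they hold for all $\kappa$.

\medskip
\noindent\textbf{Step 3. Singular vectors.}
Taking $\xi=x^{n+1}$ and $v=w$ gives \eqref{comm} for $\Phi(w)$. Taking $\xi=(x-z)^{1-n}$ gives $\cL_{-n}\Phi(v)=\Phi(L_{-n}v)$ for all $v$. Together with the same property of $\cL_{-2}^\kappa$, this proves \eqref{compose} on basis vectors, and hence in general.
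\end{proof}

\section{Ramified irregular vertex operators}

Let $\mathcal S$ be the direct sum, over all $B$ and all $\alpha\in\C/\frac12\Z$, of the spaces of maps $M\to\cV$ that satisfy \eqref{comm}. This is the space in which Theorem \ref{thm B} counts. By Propositions \ref{prop exist} and \ref{prop extend},
\[
\sA\Phi:=\Phi(\mathsf a)
\]
defines a linear operator on $\mathcal S$. It preserves each summand and has degree at most $0$.

\subsection{The eigenvalue equation}

\begin{theorem}\label{thm eigen}
Let $c,\Delta,\mu\in\C$ and $\beta=-2\mu\sqrt{\Lambda_s}/s$. The kernel of $\sA-\mu$ in $\mathcal S$ has dimension one. It is spanned by an operator $\Phi^{\Delta,\beta}$ of ramified type that has the exponents \eqref{exponents} and satisfies condition (i) of Theorem \ref{thm C}.
\end{theorem}

By Proposition \ref{prop exist}, we may let $\sA$ act on scalar series by the rule $\sA\Phi_f=\Phi_{\sA f}$. This action is linear and does not lower the order in $z$, so it can be computed term by term.

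\begin{lemma}\label{lem indicial}
Let $E=z^\alpha e^B$ be arbitrary, and put
\[
\eta=-\frac{s\beta_s}{2\sqrt{\Lambda_s}},\qquad \alpha_0=\frac s8\eta^2-\frac{s+2}{2}\Delta .
\]
Then
\begin{equation}\label{indicial}
\sA E=E\Bigl\{Q^{-1/2}\Bigl(B'+\frac{\alpha-\alpha_0}{z}\Bigr)+\sum_{m\geq1}A_mz^{(s+m)/2}\Bigr\},
\end{equation}
where each $\sqrt{\Lambda_s}A_m$ is a polynomial in $c,\Delta,\alpha,\beta_1,\dots,\beta_s,\Lambda_r,\dots,\Lambda_s,\Lambda_s^{-1}$.
\end{lemma}

\begin{proof}
Let $\Phi=\Phi_E\in\cE_0$ and $\Psi=\Phi\ket{\Lambda}$. We compute modulo $\cE_{-(s+1)/2}$, whose elements have constant term $O(Ez^{(s+1)/2})$. The terms of $\mathsf a$ of excess at least $2$ contribute in degree at most $-s$, as do the terms with $\cR^i$, $i\geq2$. They may be dropped.

We have $\cL_{-1}^j\Phi=\partial_z^j\Phi$. Up to operators whose degree is smaller by at least $1/2$, the derivative $\partial_z$ acts as $\eta Q^{1/2}$, and $\cL_{-3}$ acts as $-(s+2)Q/z$. So \eqref{a first} gives
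\begin{equation}\label{A approx}
\sA\Phi\equiv Q^{-1/2}\partial_z\Phi-\frac{\eta}{2}Q^{-1}(\cL_{-2}-Q)\Phi
+\frac{s+2}{zQ^{1/2}}\Bigl(\frac\Delta2-\frac38\eta^2\Bigr)\Phi .
\end{equation}
By \eqref{normal} and \eqref{comm},
\begin{align*}
\bigl((\cL_{-2}-Q)\Phi\bigr)\ket{\Lambda}&=\sum_{n<r}z^{-n-2}L_n\Psi-\sum_{n=-1}^{r-1}z^{-n-2}D_n\Psi\\
&=-(r+1)\,\eta\,z^{-1}Q^{1/2}E\bigl(\ket{\Lambda}+O(z^{1/2})\bigr).
\end{align*}
Here the first sum is $O(Ez^{-s/2-3/2})$ and is absorbed in the error. The last two terms of \eqref{A approx} therefore contribute $Ez^{-1}Q^{-1/2}$ times
\[
\frac{s+3}{4}\eta^2+(s+2)\Bigl(\frac\Delta2-\frac38\eta^2\Bigr)=-\alpha_0 .
\]
This proves \eqref{indicial}. Only finitely many terms of $\mathsf a$ and of \eqref{rearranged} contribute to $A_m$. All exponents $\kappa$ in $\mathsf a$ lie in $\frac12+\Z$, so $\sqrt{\Lambda_s}A_m$ contains only integer powers of $\Lambda_s$.
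\end{proof}

\begin{proof}[Proof of Theorem \ref{thm eigen}]
The operations that define $\sA$ do not involve $\alpha$, and $\partial_\alpha^l\Phi_E=\Phi_{E\log^lz}$. So we may differentiate \eqref{indicial} with respect to $\alpha$. For a polynomial $h$, evaluated at $\log z$, this gives
\begin{equation}\label{frobenius}
(\sA-\mu)(Eh)=E\Bigl\{Q^{-1/2}(B'-\mu Q^{1/2})\,h+\frac{(\alpha-\alpha_0)h+h'}{zQ^{1/2}}+O(z^{(s+1)/2})\Bigr\}.
\end{equation}
The $O$-symbols ignore logarithms.

Let $f=E(h+O(z^{1/2}))$, with $h\neq0$, be a solution in one summand of $\mathcal S$. If $B'-\mu Q^{1/2}$ contained a power of $z$ lower than $z^{-1}$, the first term of \eqref{frobenius} would give a nonzero lowest term in $(\sA-\mu)f$. Hence $B$ is as in \eqref{exponents}, and $\eta=\mu$. The series $Q^{1/2}$ has no integer powers of $z$, so $B'-\mu Q^{1/2}=O(z^{-1/2})$, and the first term of \eqref{frobenius} joins the error.

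The lowest term now gives $(\alpha-\alpha_0)h+h'=0$. So $\alpha=\alpha_0$ and $h$ is constant. Two solutions thus have proportional lowest terms, and the kernel has dimension at most one. The number $\alpha_0$ is the exponent in \eqref{exponents}.

Conversely, take this $B$ and put $f=z^{\alpha_0}e^B\sum_{m\geq0}c^{(m)}_\emptyset z^{m/2}$ with $c^{(0)}_\emptyset=1$. By \eqref{indicial}, the coefficient of $z^{\alpha_0+(s+m)/2}e^B$ in $\sqrt{\Lambda_s}(\sA-\mu)f$ is
\[
\frac m2\,c^{(m)}_\emptyset+\sum_{k<m}A_{mk}\,c^{(k)}_\emptyset ,
\]
and there are no lower powers. The $A_{mk}$ are polynomials in $c,\Delta,\beta,\Lambda_r,\dots,\Lambda_s,\Lambda_s^{-1}$, because this is true of $\alpha_0$ and of the coefficients of $\mu Q^{1/2}$. Setting these expressions equal to zero determines each $c^{(m)}_\emptyset$ as a polynomial of the same kind. Put $\Phi^{\Delta,\beta}=\Phi_f$. Its remaining coefficients are polynomial by Theorem \ref{thm A}.
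\end{proof}

\subsection{Singular operators and interpolation}

\begin{proof}[Proof of Theorem \ref{thm B}]
By \eqref{compose}, $\Phi(\mathbf Av)=(\sA\Phi)(v)$. Theorem \ref{thm factor} therefore gives
\[
\Phi(\chi_{p,q})=\bigl(P_{p,q}(\sA)\Phi\bigr)(\mathsf s_{pq}).
\]
The vector $\phi_{\mathsf s_N}(\mathsf s_{-N})$ is singular, of level $0$, with leading polynomial $1$. So it equals $\ket{\Delta}$. By \eqref{compose}, $\Phi'(\mathsf s_N)(\mathsf s_{-N})=\Phi'$, and the map $\Phi'\mapsto\Phi'(\mathsf s_N)$ is injective. Hence
\begin{equation}\label{null}
\Phi(\chi_{p,q})=0\quad\Longleftrightarrow\quad\prod_{i,j}(\sA-\mu_{ij})\Phi=0 .
\end{equation}
Each factor has a kernel of dimension one, so the solutions form a space of dimension at most $pq$.

The derivatives $\partial_\mu^l\Phi^{\Delta,\beta}$ belong to $\mathcal S$, since differentiating $z^\alpha e^B$ produces only powers of $z^{-1/2}$ and $\log z$. As $\sA$ does not depend on $\mu$,
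\[
(\sA-\mu)\,\partial_\mu^l\Phi^{\Delta,\beta}=l\,\partial_\mu^{l-1}\Phi^{\Delta,\beta}.
\]
At a root of $P_{p,q}$ of multiplicity $n$, the derivatives with $0\leq l<n$ are therefore linearly independent solutions of \eqref{null}. Different roots have different $\beta_s$. So we obtain a basis with $pq$ elements.

An operator of ramified type has a single value of $\beta_s$ and is normalized by $v_0=\ket{\Lambda}$. At a simple root, the only singular one is thus $\Phi^{\Delta_{p,q},\beta_{ij}}$.
\end{proof}

\begin{lemma}\label{lem dense}
For every $t\in\C^*$, the set
\[
\Sigma=\bigl\{\bigl(\Delta_{p,1},\,(p-1-2i)t^{1/2}\bigr)\ \big|\ 0\leq i<p\bigr\}
\]
is Zariski dense in the $(\Delta,\mu)$-plane.
\end{lemma}

\begin{proof}
The line $\Delta=\Delta_{p,1}$ contains at least $p$ points of $\Sigma$. A polynomial that vanishes on $\Sigma$ vanishes on this line as soon as $p$ exceeds its degree. There are infinitely many distinct such lines.
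\end{proof}

\begin{proof}[Proof of Theorem \ref{thm C}]
The family of Theorem \ref{thm eigen} satisfies (i), and it satisfies (ii) by \eqref{null}. Let a second family be given, and fix $t$ and $\Lambda$. The roots of $P_{p,1}$ are simple, so the two families agree on $\Sigma$ by Theorem \ref{thm B}. By Lemma \ref{lem dense} they agree for all $\Delta$ and $\beta$. Every $c$ arises from some $t$.
\end{proof}

\begin{example}
For $\Lambda_s=1$, formula \eqref{exponents} gives $\alpha=\beta^2/32-3\Delta/2$ in rank $1/2$ and $\alpha=27\beta^2/32-5\Delta/2$ in rank $3/2$. These are the values computed in \cite[Section 3.1]{N18}.
\end{example}

\begin{remark}
Two points in the wording of \cite[Conjecture 3.4]{N18} need interpretation.

First, the data of a singular operator are described there as polynomials in $c$, $\Lambda$ and $\Lambda_s^{-1}$. Already for $(p,q)=(2,1)$ we have $\beta_s^2=4t\Lambda_s/s^2$. The correct statement is that they are polynomial once $\beta_s$ and $\Delta_{p,q}$ are adjoined, as in Theorem \ref{thm C}.

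Second, multiplicity has to mean dimension. For $t=1$ and $p=q=2$, the root $\mu=0$ is double, and $\partial_\mu\alpha=0$ there. So $\partial_\mu\Phi^{0,\beta}|_{\beta=0}+C\,\Phi^{0,0}$ contains no logarithm. After normalization, it is a singular operator of ramified type for every $C\in\C$.
\end{remark}

\section{Degeneration limit of irregular conformal blocks}\label{sec deg}

In this section $r\in\{1,2\}$, and $c=13-6(t+t^{-1})$ is fixed. We use the following result of \cite{N15}, in the form recalled in \cite[Theorem 2.1 and Example 2.1]{NN}.

\begin{theorem}[\cite{N15}]\label{thm N15}
Let $\Lambda_{2r}\neq0$. For given $\Delta$ and $b_r$, there is exactly one operator $\Phi\colon M^{[r]}_\Lambda\to M^{[r]}_{\Lambda'}$ that satisfies \eqref{comm} and has the form
\[
\Phi\ket{\Lambda}=z^\alpha\exp\Bigl(\sum_{i=1}^rb_iz^{-i}\Bigr)\Bigl(\ket{\Lambda'}+\sum_{m\geq1}v_mz^m\Bigr).
\]
Here $\Lambda'_n=\Lambda_n-rb_r\delta_{n,r}$. The exponents and the $v_m$ are polynomial in $\Delta$, $b_r$, $\Lambda$ and $\Lambda_{2r}^{-1}$, and $\alpha+(r+1)\Delta$ does not depend on $\Delta$.
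\end{theorem}

Fix $\Delta'\in\C$ if $r=1$, and put $\Delta'=0$ if $r=2$. The $L_n$ with $n<r$ span a subalgebra. So each module $M^{[r]}_{\Lambda'}$ has a unique linear form $\bra{\Delta'}$ that equals $1$ on $\ket{\Lambda'}$ and satisfies $\bra{\Delta'}L_n=\delta_{n,0}\Delta'\bra{\Delta'}$ for $n<r$. Define
\begin{align*}
\cF&=\bra{\Delta'}\Phi\ket{\Lambda},& b_r&=-\mu\sqrt{\Lambda_{2r}}/r&&(\text{rank }r),\\
\cF^{\mathrm{ram}}&=\bra{\Delta'}\Phi^{\Delta,\beta}\ket{\Lambda},& \beta&=-2\mu\sqrt{\Lambda_s}/s&&(\text{rank }r-1/2).
\end{align*}
In rank $r$ we take $Q^{1/2}=\sqrt{\Lambda_{2r}}\,z^{-r-1}(1+O(z))$. Then in both cases the logarithmic derivative of the block has the form
\begin{equation}\label{leading}
y=Q^{1/2}\bigl(\mu+O(z^{1/2})\bigr).
\end{equation}

The coefficients of $\partial_z\log\cF$ lie in $\C[\Delta,\mu,\Lambda_r,\dots,\Lambda_{2r-1},\Lambda_{2r}^{\pm1/2}]$. We rearrange this series as
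\[
\partial_z\log\cF=\sum_{g\in\Z}Y_g,\qquad Y_g\text{ homogeneous of degree $-g/2$ in }\Lambda .
\]
To describe the $Y_g$, regard $Q,Q',Q'',\dots$ as independent variables. Give $z^{-1}$ the weight $1$ and $Q^{(j)}$ the weight $j+2$, and put
\[
W_g=Q^{-g/2}\cdot\bigl\{\text{polynomials in }z^{-1},\,Q'/Q,\,Q''/Q,\dots\text{ homogeneous of weight }g+1\bigr\}.
\]
This space has finite dimension, and it is zero for $g<-1$. Substituting $Q=Q(z)$ turns it into a space $\overline W_g$ of algebraic functions of $(z,\Lambda)$. In rank $\varrho\in\{r,r-1/2\}$, their expansions are $O(z^{g\varrho-1})$, so sums over $g$ converge $z$-adically. The precise form of Theorem \ref{thm D} is as follows.

\begin{theorem}\label{thm deg}
Each $Y_g$ is the expansion at $z=0$ of an element of $\overline W_g\otimes\C[\Delta,\mu]$. If we put $\Lambda_{2r}=0$ in these functions, with $\Lambda_s\neq0$, and then expand at $z=0$, we obtain
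\begin{equation}\label{limit}
\sum_{g\geq-1}Y_g\big|_{\Lambda_{2r}=0}=\partial_z\log\cF^{\mathrm{ram}} .
\end{equation}
\end{theorem}

\begin{lemma}\label{lem wkb}
Let $(\Delta,\mu)\in\Sigma$. There are $y_g\in W_g$ $(g\geq-1)$ such that $\sum_gy_g$ equals $\partial_z\log\cF$ for all $\Lambda$ of rank $r$, and $\partial_z\log\cF^{\mathrm{ram}}$ for all $\Lambda$ of rank $r-1/2$.
\end{lemma}

\begin{proof}
Let $\Delta=\Delta_{p,1}$ and $P=P_{p,1}$, where $p$ is chosen so that $P(\mu)=0$. This root is simple.

\medskip
\noindent\textbf{Step 1. The null vector equation.}
For either operator, write $\langle v\rangle=\bra{\Delta'}\Phi(v)\ket{\Lambda}$. Apply \eqref{intertwine} with $\xi=x^{r+1}(x-z)^{1-n}$, $n\geq2$. We have $\bra{\Delta'}\xi^\infty=\delta_{n,2}\Delta'\bra{\Delta'}$. On $\ket{\Lambda}$, the operator $\xi^0$ acts by $\Res_{x=0}\xi Q=-\Res_{x=z}\xi Q$. With $Q_m=0$ for $m<2$, this gives
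\[
\sum_{i=0}^{r+1}\binom{r+1}{i}z^{-i}\bigl\langle(L_{i-n}-Q_{n-i})v\bigr\rangle=\delta_{n,2}\Delta'z^{-2}\langle v\rangle .
\]
Also $\langle L_{-1}v\rangle=\partial_z\langle v\rangle$. By induction on the level, $\langle v\rangle$ is obtained from the block by a differential operator with coefficients in $\C[z^{-1},Q,Q',\dots]$, the same in both ranks. If $\partial_z$ has weight $1$, its weight is the level of $v$. Setting $z^{-1},Q',Q'',\dots$ equal to zero in the coefficients leaves the part of $v$ of excess zero, with $x_2^kx_1^j$ replaced by $Q^k\partial_z^j$.

Let $y$ be the logarithmic derivative of the block, and give $y^{(j)}$ the weight $j+1$. By \eqref{FF}, $\langle\chi_{p,1}\rangle$ equals the block times
\[
G(y)=Q^{p/2}P(yQ^{-1/2})+G_1 .
\]
Here $G_1$ is a polynomial of weight $p$ in $z^{-1}$, the $y^{(j)}$ and the $Q^{(j)}$. Each of its monomials contains $z^{-1}$ or a derivative.

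\medskip
\noindent\textbf{Step 2. Both blocks satisfy $G(y)=0$.}
In the ramified case this is Theorem \ref{thm C}(ii). In rank $r$, suppose that $\Phi(\chi_{p,1})\neq0$. This operator satisfies \eqref{comm} with weight $\Delta+p$. So the lowest coefficient of $\Phi(\chi_{p,1})\ket{\Lambda}$ is an eigenvector of the $L_n$ $(n\geq r)$ with eigenvalues $\Lambda'_n$. The module $M^{[r]}_{\Lambda'}$ is irreducible \cite{FJK} and has countable dimension. By Schur's lemma, this coefficient is a multiple of $\ket{\Lambda'}$.

By Theorem \ref{thm N15}, $\Phi(\chi_{p,1})$ is then a nonzero multiple of the vertex operator of weight $\Delta+p$, whose exponent is $\alpha-(r+1)p$. So $G(y)$ has a nonzero coefficient at $z^{-(r+1)p}$. By \eqref{leading}, this coefficient is $\Lambda_{2r}^{p/2}P(\mu)=0$, a contradiction.

\medskip
\noindent\textbf{Step 3. Solution of the equation.}
Keep the $Q^{(j)}$ independent. We look for $y=\sum_{g\geq-1}y_g$, with $y_{-1}=\mu Q^{1/2}$ and with $y_g$ homogeneous of degree $-g/2$ in $Q$ and its derivatives. The part of $G(y)$ of degree $p/2$ vanishes. For $g\geq0$, the part of degree $(p-1-g)/2$ is $P'(\mu)Q^{(p-1)/2}y_g$ plus terms that involve only $y_{-1},\dots,y_{g-1}$. This determines $y_g$. It has weight $1$, so it lies in $W_g$. In either rank, substitution gives a solution of $G(y)=0$ of the form \eqref{leading}.

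If $y$ and $\tilde y$ both have the form \eqref{leading}, then
\[
G(y)-G(\tilde y)=\bigl(P'(\mu)+O(z^{1/2})\bigr)Q^{(p-1)/2}(y-\tilde y).
\]
Indeed, a factor $z^{-1}$ or a derivative lowers the order in $z$ by at most $1$, while $Q^{1/2}$ has order at most $-3/2$. So the solution is unique, and the lemma follows from Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm deg}]
Expansion in rank $r$ embeds $\overline W_g$ in the space of series in $z$ and $\Lambda$. Choose finitely many coefficients that are coordinates on $\overline W_g$. A series lies in $\overline W_g$ exactly when each other coefficient equals a certain linear combination of the chosen ones. For $Y_g$, these conditions are polynomial equations in $(\Delta,\mu)$.

On $\Sigma$, Lemma \ref{lem wkb} and homogeneity give $Y_g=y_g$, so the equations hold there. By Lemma \ref{lem dense} they hold identically. The coordinates of $Y_g$ are polynomial in $(\Delta,\mu)$, and the first assertion follows.

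Now every coefficient of $z$ on either side of \eqref{limit} is polynomial in $(\Delta,\mu)$; for the right side this is Theorem \ref{thm C}(i). The two sides agree on $\Sigma$ by Lemma \ref{lem wkb}, and hence everywhere.
\end{proof}

\begin{example}
The space $\overline W_0$ is spanned by $z^{-1}$ and $Q'/Q$. The two coefficients are fixed by the exponents $\alpha$ in ranks $r$ and $r-1/2$, given in \cite[Example 2.1]{NN} and in \eqref{exponents}. We find
\[
Y_{-1}=\mu Q^{1/2},\qquad Y_0=-\frac{(r+1)\mu^2}{2z}+\Bigl(\frac\Delta2-\frac{3\mu^2}{8}\Bigr)\frac{Q'}{Q}.
\]
For $r=1$, the block $\cF$ thus contains the factor $(1+\Lambda_1z/\Lambda_2)^{\Delta/2-3\mu^2/8}$. Its Taylor coefficients diverge as $\Lambda_2\to0$, but up to a constant the factor itself tends to a power of $z$. It plays the same role as the binomial factor that is taken out in the collision limits of \cite{GT,NN}.
\end{example}

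\appendix
\section{Appendix}

\begin{lemma}\label{lem poincare}
Let $S$ be a commutative $\C$-algebra, and let $\delta_1,\delta_2,\dots$ be $S$-linear derivations of $S[y_1,y_2,\dots]$ such that
\[
\delta_my_n=0\quad(n<m),\qquad \delta_my_m\in S^\times,\qquad [\delta_m,\delta_n]=\gamma_{mn}\delta_{m+n}\quad(\gamma_{mn}\in\C).
\]
(i) The common kernel of the $\delta_m$ is $S$.

\noindent(ii) Let $w_1,w_2,\dots$ be polynomials, almost all zero, with $\delta_mw_n-\delta_nw_m=\gamma_{mn}w_{m+n}$. Then there is a polynomial $w$ with $\delta_mw=w_m$ for all $m$.
\end{lemma}

\begin{proof}
On $S[y_1,\dots,y_m]$, the derivation $\delta_m$ acts as $(\delta_my_m)\,\partial/\partial y_m$, and the $\delta_n$ with $n>m$ act as zero. Looking at the last variable that occurs, we see that a polynomial killed by all $\delta_n$ with $n>m$ lies in $S[y_1,\dots,y_m]$. The case $m=0$ is (i).

For (ii), let $m$ be the largest index with $w_m\neq0$. The hypothesis gives $\delta_nw_m=0$ for $n>m$, so $w_m\in S[y_1,\dots,y_m]$. Integration in $y_m$ gives $w'\in S[y_1,\dots,y_m]$ with $\delta_mw'=w_m$. The polynomials $w_n-\delta_nw'$ satisfy the same hypothesis and vanish for $n\geq m$. Induction on $m$ completes the proof.
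\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} A. Astashkevich and D. Fuchs, Asymptotics for singular vectors in Verma modules over the Virasoro algebra, Pacific J. Math. 177 (1997), 201--209.

\bibitem{BPZ} A. A. Belavin, A. M. Polyakov and A. B. Zamolodchikov, Infinite conformal symmetry in two-dimensional quantum field theory, Nucl. Phys. B 241 (1984), 333--380.

\bibitem{BLMST} G. Bonelli, O. Lisovyy, K. Maruyoshi, A. Sciarappa and A. Tanzini, On Painlev\'e/gauge theory correspondence, Lett. Math. Phys. 107 (2017), 2359--2413.

\bibitem{FF} B. L. Feigin and D. B. Fuchs, Representations of the Virasoro algebra, in: Representation of Lie Groups and Related Topics, Gordon and Breach, 1990, 465--554.

\bibitem{FJK} E. Feli\'nska, Z. Jask\'olski and M. Koszto{\l}owicz, Whittaker pairs for the Virasoro algebra and the Gaiotto--BMT states, J. Math. Phys. 53 (2012), 033504.

\bibitem{FBZ} E. Frenkel and D. Ben-Zvi, Vertex Algebras and Algebraic Curves, 2nd ed., Amer. Math. Soc., 2004.

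\bibitem{G} D. Gaiotto, Asymptotically free $N=2$ theories and irregular conformal blocks, arXiv:0908.0307.

\bibitem{GT} D. Gaiotto and J. Teschner, Irregular singularities in Liouville theory and Argyres--Douglas type gauge theories, JHEP 12 (2012), 050.

\bibitem{IILZ} N. Iorgov, K. Iwaki, O. Lisovyy and Yu. Zhuravlov, Many-faced Painlev\'e I: irregular conformal blocks, topological recursion, and holomorphic anomaly approaches, arXiv:2505.16803.

\bibitem{INS} K. Iwaki, H. Nagoya and A. Shukuta, Accessory parameter of confluent Heun equations, Voros periods and classical irregular conformal blocks, arXiv:2605.06079.

\bibitem{K1} A. Kent, Singular vectors of the Virasoro algebra, Phys. Lett. B 273 (1991), 56--62.

\bibitem{K2} A. Kent, Projections of Virasoro singular vectors, Phys. Lett. B 278 (1992), 443--448.

\bibitem{MFF} F. G. Malikov, B. L. Feigin and D. B. Fuchs, Singular vectors in Verma modules over Kac--Moody algebras, Funct. Anal. Appl. 20 (1986), 103--113.

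\bibitem{N15} H. Nagoya, Irregular conformal blocks, with an application to the fifth and fourth Painlev\'e equations, J. Math. Phys. 56 (2015), 123505; arXiv:1505.02398.

\bibitem{N18} H. Nagoya, Remarks on irregular conformal blocks and Painlev\'e III and II tau functions, arXiv:1804.04782.

\bibitem{N26} H. Nagoya, Existence and uniqueness of irregular vectors of integer and half-integer ranks for the Virasoro algebra, arXiv:2605.28002.

\bibitem{NN} H. Nagoya and H. Nakagawa, Degeneration limits of Virasoro vertex operators and Painlev\'e $\tau$ functions, arXiv:2601.11111.

\bibitem{PP} H. Poghosyan and R. Poghossian, A note on rank $5/2$ Liouville irregular block, Painlev\'e I and the $\mathcal H_0$ Argyres--Douglas theory, JHEP 11 (2023), 198.

\end{thebibliography}

\end{document}
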